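\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,latexsym}
\usepackage{ntheorem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}

\newtheorem{main}{Theorem}
\newtheorem{prop}[main]{Proposition}
\newtheorem{lemma}[main]{Lemma}
\theorembodyfont{\upshape}
\newtheorem{rem}[main]{Remark}

\title{The $600$-cell and subgroups of hyperbolic groups\\ of type $\F_3$ not $\F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Llosa Isenrich, Martelli and Py showed that a hyperbolic group can map onto $\Z$ with a kernel of type $\F_3$ but not $\F_4$. We give a short proof that uses neither lattices nor a computer. The group is the fundamental group of an explicit subcomplex of a torus, and the map is the sum of the coordinates. The complex comes from applying a construction of Lafont, Minemyer, Sorcar, Stover and Wells to the $600$-cell.
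\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives an elementary proof of the following result of Llosa Isenrich, Martelli and Py~\cite{LMP}.

\begin{main}\label{thm:main}
There are hyperbolic groups $G_1,G_2,\dots$, no two of them isomorphic, and epimorphisms $\phi_k\colon G_k\to\Z$ such that $\ker(\phi_k)$ is of type $\F_3$ while $H_4(\ker(\phi_k),\Z)$ is not finitely generated. Consequently none of these kernels is of type $\F_4$.
\end{main}

Here a group is of type $\F_n$ if it has a classifying space with finitely many cells of dimension at most $n$. We first place the theorem among earlier results.

Subgroups of hyperbolic groups of type $\F_{n-1}$ and not $\F_n$ were found by Rips~\cite{Rips} for $n=2$ and by Brady~\cite{Brady} for $n=3$; see also~\cite{Kropholler,Lodha}. Brady asked about larger $n$, and Theorem~\ref{thm:main} settled the case $n=4$. Its original proof starts from a cusped hyperbolic $8$-manifold of Italiano, Martelli and Migliorini~\cite{IMM}. It combines computer calculations with the openness of the BNSR invariants and with Dehn filling. Llosa Isenrich and Py~\cite{LP} later treated every $n$, using arithmetic lattices in ${\rm PU}(n,1)$. They rely on Kazhdan's theorem on the first Betti numbers of these lattices, on Eyssidieux's theorem on the Albanese map, and on Lefschetz theory. Our argument does not reach $n\geq5$. On the other hand, it needs only Gromov's link conditions, the Morse lemma of Bestvina and Brady, and the classical description of the $600$-cell.

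We turn to the construction. A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. A \emph{square} in it is an embedded $4$-cycle neither of whose diagonals is an edge.

\medskip
\noindent{\bf Standing assumption.} The complex $L$ is flag, and is the boundary of a simplicial convex polytope of dimension $n\geq2$.
\medskip

Let $V$ be the vertex set of $L$, and let $E$ be the set of \emph{non-edges}, that is, of two-element subsets of $V$ that do not span an edge. For $e=\{s,t\}\in E$, let $C_e$ be the circle with two vertices $s,t$ and two oriented edges, one from $s$ to $t$ and one from $t$ to $s$. Label each of these edges by its initial vertex. The torus
\[
T=\prod_{e\in E}C_e
\]
is a cube complex. Each of its cubes is a product of edges and vertices of the circles $C_e$, and the \emph{labels} of the cube are those of its edge factors. We define
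\[
Y=\text{the union of the cubes of $T$ whose labels all lie in one simplex of $L$.}
\]
This is a subcomplex containing the $1$-skeleton of $T$, so it is connected. Its vertices are the \emph{choice functions}: the maps $x\colon E\to V$ with $x(e)\in e$ for all $e$.

Identify each $C_e$ with $\R/2\Z$, preserving orientations, so that its edges are $[0,1]$ and $[1,2]$. Adding the coordinates gives a map
\[
u\colon Y\to\R/2\Z .
\]
Put $G=\pi_1(Y)$ and $\phi=u_*\colon G\to\pi_1(\R/2\Z)\cong\Z$. A coordinate circle of $T$ lies in $Y$ and is mapped homeomorphically by $u$, so $\phi$ is onto. We shall prove three statements.

\begin{main}\label{thm:hyp}
The complex $Y$ is aspherical. If $L$ has no squares, then $G$ is hyperbolic.
\end{main}

\begin{main}\label{thm:fin}
Suppose that some choice function $E\to V$ is surjective. Then $\ker(\phi)$ is of type $\F_{n-1}$, and $H_n(\ker(\phi),\Z)$ has infinite rank.
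\end{main}

\begin{prop}\label{prop:600}
The boundary of the $600$-cell is flag, has no squares, and admits a surjective choice function.
\end{prop}

Together they give one pair $(G,\phi)$ as in Theorem~\ref{thm:main}. The groups $G_k$ will be the subgroups $\phi^{-1}(k\Z)$, which we distinguish in Section~\ref{sec:family} by their Euler characteristics.

The mechanism behind Theorems~\ref{thm:hyp} and~\ref{thm:fin} is not new. The pair $(Y,u)$ is another description of what the game of Jankiewicz, Norin and Wise~\cite{JNW} produces from the thickening of Lafont, Minemyer, Sorcar, Stover and Wells~\cite{LMSSW}, which builds on work of Osajda~\cite{Osajda}. The use of non-edges comes from~\cite{LMSSW}, as does the key observation that the vertices missed by a choice function span a simplex. There they are used to obtain finitely generated kernels. Italiano, Migliorini and Ng~\cite[\S3]{IMN} showed that the kernel is of type $\F_{k+1}$ when a flag complex and the complements of its simplices are $k$-connected. They applied this with $k=1$, to obtain finitely presented kernels in every cohomological dimension $d\geq3$. The $\F_{n-1}$ assertion of Theorem~\ref{thm:fin} is a special case of their criterion, and our Lemma~\ref{lem:links} follows their argument.

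What we add is the observation that this construction, applied to the $600$-cell, yields all of Theorem~\ref{thm:main}; we know of no earlier source for it. Every ascending or descending link turns out to be either contractible or a homotopy $3$-sphere. This gives the statement on $H_4$ and the infinite family directly, without duality or $\ell^2$-Betti numbers. Working inside a torus, as in~\cite{BB}, also removes the need for Coxeter groups, states and moves. No result of~\cite{IMN,JNW,LMSSW,LMP,LP} is used in the proof.

\section{Vertex links and hyperbolicity}\label{sec:hyp}

In this section we deduce Theorem~\ref{thm:hyp} from the following standard criterion; see~\cite[\S4.2.C]{Gromov} and~\cite[Appendix I.6]{Davis}.

\begin{main}[Gromov]\label{thm:gromov}
A finite connected cube complex whose vertex links are flag simplicial complexes is aspherical. If these links have no squares, its fundamental group is hyperbolic.
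\end{main}

Let $\widehat L$ be the simplicial complex defined as follows. Its vertices are the pairs $(e,s)$ with $s\in e\in E$. Writing $p(e,s)=s$, a set $\rho$ of vertices spans a simplex of $\widehat L$ exactly when $p(\rho)$ spans a simplex of $L$.

\begin{lemma}\label{lem:link}
The link in $Y$ of every vertex $x$ is $\widehat L$. The edge at $x$ corresponding to $(e,s)$ points away from $x$ if and only if $s=x(e)$.
\end{lemma}

\noindent{\it Proof.} For each $e\in E$ and $s\in e$, exactly one edge at $x$ runs in the direction of $C_e$ and has label $s$. It points away from $x$ precisely when $s=x(e)$. A set of edges at $x$ spans a cube of $T$, necessarily unique, if and only if their directions are distinct. This cube belongs to $Y$ if and only if their labels span a simplex of $L$. The second condition implies the first, because the two edges in the direction of $C_e$ have non-adjacent labels.\hfill$\Box$

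\medskip
\noindent{\it Proof of Theorem~\ref{thm:hyp}.} Two distinct vertices of $\widehat L$ are adjacent exactly when their images under $p$ are equal or adjacent. Since $L$ is flag, it follows that $\widehat L$ is flag.

Suppose that $a,b,c,d$, in this cyclic order, form a square in $\widehat L$. Opposite vertices have distinct, non-adjacent images. Consecutive vertices also have distinct images: for instance $p(a)=p(b)$ would make $a$ adjacent to $c$, since $b$ is. Thus $p(a),p(b),p(c),p(d)$ form a square in $L$. So $\widehat L$ has no squares if $L$ has none, and Theorem~\ref{thm:gromov} gives both assertions.\hfill$\Box$

\section{Morse theory and finiteness properties}\label{sec:fin}

This section contains the proof of Theorem~\ref{thm:fin}. We determine the ascending and descending links in Section~\ref{subsec:links}, and use them to build a classifying space for $\ker(\phi)$ in Section~\ref{subsec:cover}.

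\subsection{Ascending and descending links}\label{subsec:links}

Let $X$ be a cube complex, and let $f\colon X\to\R$ be affine on cubes, nonconstant on edges and integer-valued on vertices. The \emph{ascending link} of a vertex $v$ is the part of its link given by the cubes on which $f$ attains its minimum at $v$. The \emph{descending link} is defined in the same way with maxima. We use the Morse lemma in the following form~\cite[Lemma 2.5]{BB}.

\begin{main}[Bestvina--Brady]\label{thm:morse}
Let $a\leq b$ be integers. Up to homotopy equivalence relative to $f^{-1}([a,b])$, the space $f^{-1}([a,b+1])$ is obtained from $f^{-1}([a,b])$ by coning off a copy of the descending link of each vertex of height $b+1$. The same holds for $f^{-1}([a-1,b])$, with the ascending links of the vertices of height $a-1$.
\end{main}

We take $X$ to be the infinite cyclic covering of $Y$ with fundamental group $\ker(\phi)$, and $f\colon X\to\R$ a lift of $u$. The function $f$ is proper and takes integer values on vertices. It is affine on cubes and increases by $1$ along each oriented edge.

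For a choice function $x$, let $A_x$ be the full subcomplex of $\widehat L$ on the vertices $(e,x(e))$, $e\in E$. Let $\bar x$ be the choice function that picks the other element of every $e$. By Lemma~\ref{lem:link}, each lift of $x$ to $X$ has ascending link $A_x$ and descending link $A_{\bar x}$.

\begin{lemma}\label{lem:links}
If $x\colon E\to V$ is surjective, then $A_x$ is homotopy equivalent to $S^{n-1}$. Otherwise $A_x$ is contractible.
\end{lemma}

\noindent{\it Proof.} Let $U=x(E)$, and let $L_U$ be the full subcomplex of $L$ on $U$. For each $s\in U$ pick a vertex $i(s)$ of $A_x$ with $p(i(s))=s$. The maps $p\colon A_x\to L_U$ and $i\colon L_U\to A_x$ are simplicial, and $p\circ i$ is the identity. For every simplex $\rho$ of $A_x$, the set $\rho\cup i(p(\rho))$ is again a simplex of $A_x$, so $i\circ p$ is linearly homotopic to the identity. Hence $A_x\simeq L_U$. If $x$ is surjective, then $L_U=L\cong S^{n-1}$.

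Suppose that $x$ is not surjective. The set $V\setminus U$ contains no non-edge $e$, because $x(e)\in e\cap U$. As $L$ is flag, $V\setminus U$ is the vertex set of a closed simplex $\sigma$. Each simplex of $L$ is the join of its intersections with $\sigma$ and with $L_U$. Pushing along the join lines therefore deformation retracts $L\setminus\sigma$ onto $L_U$.

It remains to see that $L\setminus\sigma$ is contractible. Place the origin of $\R^n$ in the interior of the polytope, and let $K$ be the closed convex cone over $\sigma$. Then $\R^n\setminus K\cong(L\setminus\sigma)\times(0,\infty)$. For $q\in\sigma$, this set is star-shaped about $-q$. Indeed $-q\notin K$, and if $(1-t)y-tq\in K$ with $0\leq t<1$, then $y\in K$.\hfill$\Box$

\subsection{The infinite cyclic covering}\label{subsec:cover}

\noindent{\it Proof of Theorem~\ref{thm:fin}.} For $j\geq0$ let $X_j=f^{-1}([-j,j])$. Since $f$ is proper, $X_j$ is a finite polyhedral complex. Up to homotopy, coning off a contractible complex changes nothing, and coning off a complex homotopy equivalent to $S^{n-1}$ amounts to attaching an $n$-cell. So Theorem~\ref{thm:morse} and Lemma~\ref{lem:links} show that, up to homotopy equivalence relative to $X_j$, the space $X_{j+1}$ is obtained from $X_j$ by attaching finitely many $n$-cells.

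By induction we get CW complexes $X_0=Z_0\subset Z_1\subset\cdots$, each obtained from the previous one by attaching $n$-cells, together with compatible homotopy equivalences $Z_j\to X_j$. Put $Z=\bigcup_j Z_j$. Every compact subset of $X$ lies in some $X_j$, so the map $Z\to X$ is a weak homotopy equivalence. By Theorem~\ref{thm:hyp}, $Z$ is then a classifying space for $\ker(\phi)$.

All the cells of $Z$ of dimension other than $n$ lie in the finite complex $X_0$. In particular $\ker(\phi)$ is of type $\F_{n-1}$.

A surjective choice function has infinitely many lifts of negative height, and each of them contributes an $n$-cell. So $Z$ has infinitely many $n$-cells. As it has only finitely many cells of dimensions $n-1$ and $n+1$, its group of cellular $n$-cycles has infinite rank and its group of $n$-boundaries has finite rank. Thus $H_n(Z,\Z)$ has infinite rank.\hfill$\Box$

\section{The $600$-cell}\label{sec:600}

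We now prove Proposition~\ref{prop:600}. Its first two assertions are well known, but they are quick to check. We use the following classical facts~\cite[Ch.~VIII]{Coxeter}.

Let $\tau=(1+\sqrt5)/2$. The $600$-cell is the regular simplicial polytope in $\R^4$ whose $120$ vertices are the unit vectors obtained from
\[
(\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(\pm\tau,\pm1,\pm\tau^{-1},0)
\]
by even permutations of the coordinates. Its edges join the pairs of vertices at minimal distance. The link of a vertex is the boundary of the regular icosahedron spanned by its $12$ neighbours.

The symmetry group is transitive on vertices, so all inner products can be read off from the vertex $(1,0,0,0)$. For distinct vertices $s,t$ we find
\begin{equation}\label{eq:inner}
\langle s,t\rangle=\tfrac{\tau}{2}\ \text{ if $s,t$ are adjacent},\qquad
\langle s,t\rangle\leq\tfrac12\ \text{ otherwise}.
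\end{equation}

\noindent{\it Proof of Proposition~\ref{prop:600}.} Let $L$ be the boundary of the $600$-cell. Consider a set of pairwise adjacent vertices, and let $s$ be one of them. The others lie in the link of $s$. Being at minimal distance from one another, they are pairwise adjacent in that icosahedron. The boundary of an icosahedron is flag, so they span a simplex in the link of $s$. Hence $L$ is flag.

If $a,b,c,d$ formed a square, then \eqref{eq:inner} would give
\[
|a+c|^2\leq3,\qquad |b+d|^2\leq3,\qquad \langle a+c,\,b+d\rangle=2\tau>3,
\]
contradicting the Cauchy--Schwarz inequality.

Finally, each vertex belongs to $120-1-12=107$ non-edges, so it is missed by a proportion $2^{-107}$ of the choice functions. Since $120\cdot2^{-107}<1$, some choice function misses no vertex.\hfill$\Box$

\section{Infinitely many examples}\label{sec:family}

The last ingredient is the Euler characteristic of $Y$, which is also computed by Lemma~\ref{lem:links}.

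\begin{prop}\label{prop:euler}
We have $\chi(Y)=(-1)^nN$, where $N$ is the number of surjective choice functions.
\end{prop}

\noindent{\it Proof.} Each cube of $Y$ has a unique initial vertex, at which all of its edges point outwards. For $d\geq1$, the $d$-cubes with initial vertex $x$ correspond to the $(d-1)$-simplices of $A_x$. Therefore
\[
\chi(Y)=\sum_x\bigl(1-\chi(A_x)\bigr).
\]
By Lemma~\ref{lem:links}, the summand equals $(-1)^n$ if $x$ is surjective and $0$ otherwise.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}.} Let $L$ be the boundary of the $600$-cell, so that $n=4$. By Proposition~\ref{prop:600} and Theorems~\ref{thm:hyp} and~\ref{thm:fin}, the group $G$ is hyperbolic, $\ker(\phi)$ is of type $\F_3$, and $H_4(\ker(\phi),\Z)$ is not finitely generated.

For $k\geq1$ put $G_k=\phi^{-1}(k\Z)$ and $\phi_k=\frac1k\phi|_{G_k}$. The group $G_k$ has index $k$ in $G$, so it is hyperbolic. The map $\phi_k\colon G_k\to\Z$ is onto, with kernel $\ker(\phi)$. A $k$-sheeted covering of $Y$ is a classifying space for $G_k$, so $\chi(G_k)=kN$ by Proposition~\ref{prop:euler}. Since $N>0$, no two of the groups $G_k$ are isomorphic.\hfill$\Box$

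\begin{rem}
The pentagon and the boundary of the icosahedron also satisfy the hypotheses of Theorems~\ref{thm:hyp} and~\ref{thm:fin}. For the pentagon, the non-edges form a $5$-cycle, and orienting it cyclically gives a surjective choice function. For the icosahedron, one exists because $12\cdot2^{-6}<1$. The same proof thus gives examples like those of Rips ($n=2$) and Brady ($n=3$). It stops at $n=4$, because every flag triangulation of a sphere of dimension at least $4$ contains a square~\cite[\S2]{JS}.
\end{rem}

\end{document}
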